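\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\begin{document}
\title[INVARIANTS OF QUANTIZED SLODOWY SLICES]
{INVARIANTS OF QUANTIZED SLODOWY SLICES IN POSITIVE CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

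\begin{abstract}
We solve the stable noncommutative Noether problem for the central
reductions of all finite $W$-algebras in large characteristic, and for all
finite subgroups of a symplectic group in every odd characteristic.
\end{abstract}

\maketitle
\section{\bf Introduction}
\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>2$. Tensor
products are over $k$ unless indicated otherwise. Write $A(V)$ for the Weyl
algebra of a symplectic vector space $V$, and $A_r$ for $A(k^{2r})$. Given a
skew field $D$ over $k$, put
\[
D\langle r\rangle=\Frac(D\otimes A_r).
\]
We call $D$ \emph{stably Weyl} if $D\langle r\rangle\cong\Frac A_s$ for some
$r$ and $s$. For an irreducible variety $Y$, let $\DD(Y)$ be the algebra of
crystalline differential operators on the field $k(Y)$, and let
$D(Y)=\Frac\DD(Y)$.

The noncommutative Noether problem asks when the invariants of a finite group
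in a Weyl skew field form a Weyl skew field again. The aim of this paper is
to answer its stable form for quantized Slodowy slices.

\subsection{}\label{setup}
Let $G$ be a simple adjoint group over $k$ with Lie algebra $\g$. In all
statements about $\g$, we assume that $p$ exceeds a bound depending only on
the root system. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$, where $e=0$ is
allowed. Denote by $\g=\bigoplus\g(i)$ the associated grading, by $G(0)$ the
Levi subgroup with Lie algebra $\g(0)$, and by $C\subset G(0)$ the
centralizer of the triple. We identify $\g$ with $\g^*$ by a multiple of the
Killing form, and write $\chi$ for the functional corresponding to $e$. Set
\[
\m=\g(\le-2),\qquad \n=\g(\le-1),\qquad \p=\g(\ge0),\qquad \SS=e+\Ker\ad f .
\]
The space $\g(-1)$ carries the symplectic form $\omega(x,y)=\chi([x,y])$.

Let $N$ be the unipotent group with Lie algebra $\n$, and let $I\subset U\g$
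be the left ideal generated by the elements $x-\chi(x)$, $x\in\m$. The
\emph{finite $W$-algebra} is $H=Q^N$, where $Q=U\g/I$. This is the
construction of Gan and Ginzburg \cite{GG} for the zero isotropic subspace
of $\g(-1)$. It involves no choice of a Lagrangian subspace, so $C$ acts on
$H$. The group $C$ also acts on the \emph{central reduction} $H_\lambda$ of
$H$ at any character $\lambda$ of $(U\g)^G$.

Let $\B_0$ be the flag variety of $G(0)$, and let $2m=\dim\g(-1)$. We will
prove in \S\ref{sec:inv} that, for every finite subgroup $\Gamma\subset C$
of order prime to $p$,
\[
(\Frac H_\lambda)^\Gamma\langle m\rangle\ \cong\
D\big((\B_0\times\g(-1))/\Gamma\big).
\]
It follows that $(\Frac H_\lambda)^\Gamma$ is stably Weyl if and only if
$(\B_0\times\g(-1))/\Gamma$ is stably rational. The point is that $\Gamma$
need not preserve any Lagrangian subspace of $\g(-1)$.

The same issue arises for the Weyl algebra itself, and we deal with that case
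first. In \S\ref{sec:lemma} we show that, for \emph{any} finite subgroup
$\Gamma\subset\Sp(V)$, the skew field $(\Frac A(V))^\Gamma$ is stably Weyl
exactly when $V/\Gamma$ is stably rational. In \S\ref{sec:special} we treat
$H$ itself, for finite subgroups of special groups.

\subsection{}
The noncommutative Noether problem goes back to Alev and Dumas, who solved it
over $\mathbb C$ for all finite subgroups of $\SL_2$, see \cite{AD1},
\cite{AD2}. When $\Gamma$ preserves a Lagrangian subspace $L$, rationality of
$L/\Gamma$ gives a positive answer, by Futorny and Schwarz \cite{FS}.
Tikaradze \cite{Ti} obtained a converse by reducing modulo $p$ and passing to
centers. The ``only if'' part of our criterion is his observation. The new
part is the isomorphism which gives the ``if'' part without an invariant
Lagrangian. It rests on a version of the classical no-name lemma of invariant
theory. The homomorphism used in \S\ref{sec:miura} is the Miura map, which
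originates in the work of Kostant \cite{Ko} and Lynch \cite{Ly}.

Our motivation was the modular Gelfand--Kirillov conjecture of Bois
\cite{Bo}, see also Premet \cite{Pr2}, and our results fall short of it. That
conjecture concerns the generic central character, where one has to descend
along a nonlinear action of the Weyl group. We have not been able to do
this for $\mathfrak{sp}_{2n}$. Our isomorphisms also use the large centers
which exist in characteristic $p$, and we make no claim in characteristic
zero.

\section{\bf A descent lemma}\label{sec:lemma}
\subsection{}\label{basic}
Each domain considered below is a finite module over its center, so its skew
field of fractions is obtained by inverting central elements. If a finite
group acts, one may multiply a denominator by its conjugates. Hence taking
invariants commutes with taking fractions.

We use two standard facts about $D(Y)$. First, it has degree $p^{\dim Y}$
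over its center, which is the function field of the Frobenius twist of the
cotangent bundle of the smooth locus of $Y$, see \cite{BMR}, \S2. Second, if
a finite group $\Gamma$ acts faithfully on $Y$, then
\begin{equation}\label{etale}
D(Y)^\Gamma=D(Y/\Gamma).
\end{equation}
Indeed, $k(Y)$ is Galois over $k(Y)^\Gamma$, so derivations extend uniquely,
and $\DD(Y)=k(Y)\otimes_{k(Y)^\Gamma}\DD(Y/\Gamma)$.

\subsection{}
The following lemma replaces the no-name lemma.

\begin{Lem}\label{noname}
Let $D$ be a skew field over $k$, of finite dimension over its center $Z$.
Suppose that a finite group $\Gamma$ acts on $D$ by $k$-automorphisms, and
that the action on $Z$ is faithful. Then, for any symplectic representation
$V$ of $\Gamma$ of dimension $2m$,
\[
\big(\Frac(D\otimes A(V))\big)^\Gamma\cong D^\Gamma\langle m\rangle .
\]
\end{Lem}
\begin{proof}
The extension $Z/Z^\Gamma$ is Galois with group $\Gamma$. Put
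$V'=(Z\otimes V)^\Gamma$. Galois descent gives
$Z\otimes V=Z\otimes_{Z^\Gamma}V'$. The $Z$-bilinear extension of the
symplectic form takes values in $Z^\Gamma$ on $V'$, and is nondegenerate
there. Choose a Darboux basis $x_1,y_1,\ldots,x_m,y_m$ of $V'$ over
$Z^\Gamma$.

View these vectors as elements of $Z\otimes V\subset D\otimes A(V)$. Their
coefficients are central in $D$. Hence they commute with $D$ and satisfy the
relations of $A_m$. They form a Darboux basis of $Z\otimes V$ over $Z$, so
the ordered monomials in them form a $Z$-basis of $Z\otimes A(V)$, and a
$D$-basis of $D\otimes A(V)$. Thus $D\otimes A(V)=D\otimes A_m$, with
$\Gamma$ acting trivially on $A_m$. The invariants are $D^\Gamma\otimes A_m$,
and we pass to fractions.
\end{proof}

\subsection{}
One copy of $V$ may have no invariant Lagrangian subspace, but two copies
always have one. Choose $i\in k$ with $i^2=-1$, and put
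$L_\pm=\{(v,\pm iv)\mid v\in V\}$. These are $\Sp(V)$-stable Lagrangian
subspaces of the orthogonal sum $V\oplus V$. They are complementary since
$p\ne2$. So $V\oplus V\cong V\oplus V^*$ as symplectic representations, and
there is an $\Sp(V)$-equivariant isomorphism
\begin{equation}\label{double}
\Frac\big(A(V)\otimes A(V)\big)\cong D(V).
\end{equation}
On the right, $V$ is regarded as a variety.

\begin{Prop}\label{key}
Let a finite group $\Gamma$ act on an irreducible variety $Y$, and act
symplectically on a vector space $V$ of dimension $2m$. Put
$R=\Frac(\DD(Y)\otimes A(V))$. Then
\[
R^\Gamma\langle m\rangle\cong D\big((Y\times V)/\Gamma\big).
\]
Moreover, $R^\Gamma$ is stably Weyl if and only if $(Y\times V)/\Gamma$ is
stably rational.
\end{Prop}
\begin{proof}
We may replace $\Gamma$ by its image in $\operatorname{Aut}(Y\times V)$. The
center of $R$ contains $k(Y)^p$ and the elements $v^p$, $v\in V$. The map
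$v\mapsto v^p$ is additive, injective and equivariant on $V$. Therefore
$\Gamma$ acts faithfully on the center of $R$. Lemma~\ref{noname}, followed
by \eqref{double} and \eqref{etale}, gives
\begin{align*}
R^\Gamma\langle m\rangle
&\cong\big(\Frac(\DD(Y)\otimes A(V)\otimes A(V))\big)^\Gamma\\
&\cong D(Y\times V)^\Gamma=D(X),\qquad X=(Y\times V)/\Gamma .
\end{align*}

If $X\times\mathbb A^r$ is rational, then
$D(X)\langle r\rangle=D(X\times\mathbb A^r)$ is a Weyl skew field.
Conversely, suppose that $D(X\times\mathbb A^r)\cong\Frac A_s$. The center of
the right hand side is purely transcendental over $k$. The center of the left
hand side is purely transcendental over $k(X^{(1)})$, by \S\ref{basic}. So
the Frobenius twist $X^{(1)}$ is stably rational. As $k$ is perfect, so
is~$X$.
\end{proof}

Taking $Y$ to be a point, we obtain the following result. There is no
condition on the order of the group.

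\begin{Thm}\label{weyl}
Let $V$ be a symplectic vector space of dimension $2m$ over an algebraically
closed field of odd characteristic, and let $\Gamma\subset\Sp(V)$ be any
finite subgroup. Then
\[
(\Frac A(V))^\Gamma\langle m\rangle\cong D(V/\Gamma).
\]
In particular, $(\Frac A(V))^\Gamma$ is stably Weyl if and only if $V/\Gamma$
is stably rational.
\end{Thm}

\section{\bf The $p$-center of $H_\lambda$}\label{sec:center}
\subsection{}\label{facts}
Return to the setting of \S\ref{setup}. We use the Kazhdan grading and
filtration, in which $\g(i)$ has degree $i+2$. Fix a Cartan subalgebra
$\t\subset\g(0)$. For $\nu\in\t$, let $\NN_\nu$ be the fiber of the adjoint
quotient of $\g$ through $\nu$, and let $\SS_\nu=\SS\cap\NN_\nu$, as a
scheme. We need the following known facts.
\begin{enumerate}
\item[(a)] The action map $N\times\SS\to e+\g(\le1)$ is an isomorphism, and
the action map $G\times\SS\to\g$ is smooth.
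\item[(b)] We have $\gr Q=k[e+\g(\le1)]$, and restriction of functions
identifies $\gr H$ with $k[\SS]$.
\item[(c)] The basic invariants of $\g$ restrict to a regular sequence on
$\SS$, and $\SS_0$ is reduced and irreducible.
\end{enumerate}
In characteristic zero, (a) and (b) are \cite{GG}, \S2 and Theorem~4.1, and
(c) is in \cite{Pr1}, \S5. All three pass to large characteristic by
spreading out. For (b), note that (a) embeds $\gr H$ into $k[\SS]$, and that
the reductions of finitely many generators from characteristic zero give
surjectivity. Modular $W$-algebras are studied under weaker hypotheses in
\cite{GT} and \cite{GTW}.

Since $\dim\SS=\dim\g(0)+\dim\g(-1)$, we have
\[
\dim\SS_\nu=2n,\qquad\text{where}\quad n=\dim\B_0+m .
\]

\subsection{}\label{pcenter}
The elements $\xi(x)=x^p-x^{[p]}$, $x\in\g$, generate the $p$-center
$k[\g^{(1)}]\subset U\g$. For $x\in\m$, the image of $\xi(x)$ in $Q$ is the
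scalar $\chi(x)^p$. For $x\in\g(i)$ with $i\ge-1$, the symbol of $\xi(x)$ is
$x^p$, because $x^{[p]}\in\g(pi)$ has smaller Kazhdan degree. Hence the image
of the $p$-center in $Q$ is $k[(e+\g(\le1))^{(1)}]$.

By (a), the $N$-invariants in this image form a central subalgebra
$k[\SS^{(1)}]\subset H$. This inclusion multiplies Kazhdan degrees by $p$,
and its associated graded is the Frobenius map of $\SS$. In particular, $H$
is a domain which is finite over its center. Let $Z_\lambda$ be the image of
$k[\SS^{(1)}]$ in $H_\lambda$.

\begin{Lem}\label{rank}
The algebra $H_\lambda$ is a domain, and is a finite $Z_\lambda$-module of
rank $p^{2n}$. For some $\nu\in\t$, we have $Z_\lambda=k[\SS_\nu^{(1)}]$. All
the schemes $\SS_\nu$ are reduced and irreducible.
\end{Lem}
\begin{proof}
By (b) and (c), both $\gr H_\lambda$ and $\gr k[\SS_\nu]$ are equal to
$k[\SS_0]$. So $H_\lambda$ and $k[\SS_\nu]$ are domains.

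The algebra $k[\g^{(1)}]^G$ lies in $(U\g)^G$, hence acts on $H_\lambda$ by
scalars. Therefore $Z_\lambda$ is a quotient of $k[\SS_\nu^{(1)}]$ for some
$\nu$. The associated graded of the map $k[\SS_\nu^{(1)}]\to H_\lambda$ is
the Frobenius map $k[\SS_0^{(1)}]\to k[\SS_0]$. It is injective, and finite
of generic rank $p^{2n}$. Injectivity and finiteness lift to the filtered
algebras. So does the rank, which can be read off from the growth of the
filtered pieces.
\end{proof}

\section{\bf The Miura map}\label{sec:miura}
\subsection{}
Let $A$ be the quotient of $U\n$ by the elements $x-\chi(x)$, $x\in\m$. It is
the Weyl algebra of $(\g(-1),\omega)$. Its opposite algebra is $A(V)$, where
from now on $V$ is the space $\g(-1)$ with the form $-\omega$. The
Poincar\'e--Birkhoff--Witt theorem gives a $C$-equivariant isomorphism of
vector spaces $Q=U\p\otimes A$.

We claim that $H$ is a subalgebra of $U\p\otimes A(V)$. The ideal $I$ is
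stable under $\ad\n$, so $I\n\subset I$. If $y\in U\g$ represents an element
of $H$, then $[\n,y]\subset I$. By induction on the degree,
$ay\equiv ya \pmod I$ for all $a\in U\n$. Now let $x=\sum u_ia_i$ and
$y=\sum u_j'a_j'$ represent elements of $H$, where $u_i,u_j'\in U\p$ and
$a_i,a_j'\in U\n$. Then
\[
xy\equiv\sum_i u_i\,y\,a_i=\sum_{i,j}u_iu_j'\,a_j'a_i \pmod I ,
\]
which proves the claim. Projecting $\p$ onto $\g(0)$, we get a
$C$-equivariant homomorphism $H\to U\g(0)\otimes A(V)$.

\subsection{}\label{twist}
For $\mu\in\t^*$, let $\DD_\mu$ be the algebra of $\mu$-twisted differential
operators at the generic point of $\B_0$, and put
\[
R=\Frac\big(\DD_\mu\otimes A(V)\big).
\]
Composing with $U\g(0)\to\DD_\mu$, we obtain a $C$-equivariant homomorphism
$H\to R$. On $(U\g)^G$, the map to $U\g(0)\otimes A(V)$ is the Harish-Chandra
projection to $(U\g(0))^{G(0)}$. So $(U\g)^G$ maps to scalars in $R$, and
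every character $\lambda$ arises from some $\mu$. Fix such a $\mu$. We then
have a homomorphism
\[
\psi:H_\lambda\longrightarrow R .
\]

For $\nu\in\t$, consider the twisted cotangent bundle
\[
T_\nu=\{(\b,x)\in\B_0\times\g(0)\mid x\in\b,\ x\equiv\nu \bmod[\b,\b]\},
\]
where $\b/[\b,\b]$ is identified with $\t$ as usual. By \cite{BMR},
\S\S2.3, 3.1, the skew field $\Frac\DD_\mu$ has degree $p^{\dim\B_0}$ over
its center $k(T_\nu^{(1)})$. Here $\nu$ is determined by the Artin--Schreier
image of $\mu$, and the $p$-center of $U\g(0)$ maps to this center by the
Frobenius twist of the projection $T_\nu\to\g(0)$. Thus $R$ has dimension
$p^{2n}$ over its center
\[
F=k\big((T_\nu\times\g(1))^{(1)}\big).
\]

The projection of $Q$ onto $U\g(0)\otimes A(V)$ kills $\xi(x)$ for
$x\in\g(\ge1)$. It sends $\xi(x)$ to $\xi(x)\otimes1$ for $x\in\g(0)$, and to
$1\otimes x^p$ for $x\in\g(-1)$. On the image of the $p$-center, it is
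therefore the restriction of functions from $(e+\g(\le1))^{(1)}$ to
$(e+\g(1)+\g(0))^{(1)}$. Hence $\psi$ maps $Z_\lambda$ into $F$, by the
Frobenius twist of the morphism
\[
\varphi:T_\nu\times\g(1)\longrightarrow\SS_\nu
\]
which takes $(\b,x,y)$ to the point of $\SS$ that is $N$-conjugate to
$e+y+x$. In particular, this $\nu$ can be taken as the $\nu$ of
Lemma~\ref{rank}.

\begin{Lem}\label{birational}
The morphism $\varphi$ is birational.
\end{Lem}
\begin{proof}
Let $\widetilde\NN_\nu$ be the variety of pairs $(\b',z)$, where $\b'$ is a
Borel subalgebra of $\g$, and $z\in\b'$ is congruent to $\nu$ modulo
$[\b',\b']$. This variety is smooth and irreducible. Its projection to
$\NN_\nu$ is an isomorphism over the dense open set of regular elements.

Let $\widetilde\SS\subset\widetilde\NN_\nu$ be the preimage of $\SS$. The map
$G\times\widetilde\SS\to\widetilde\NN_\nu$ is smooth, by (a) and base change.
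Therefore $\widetilde\SS$ is smooth, and the pairs with $z$ regular are dense
in it. Since $\SS_\nu$ is irreducible, $\widetilde\SS$ is irreducible and
birational to~$\SS_\nu$.

The Borel subalgebras $g\cdot(\b+\g(\ge1))$, for $g\in N$ and $\b\in\B_0$,
form an open subset $\Omega\cong N\times\B_0$ of the flag variety of $G$.
Consider the $N$-variety
\[
X=\{(\b',z)\in\widetilde\NN_\nu\mid \b'\in\Omega,\ z\in e+\g(\le1)\}.
\]
Using $N$ to move $z$ into $\SS$, we see from (a) that
$X\cong N\times\widetilde\SS_\Omega$. Here $\widetilde\SS_\Omega$ is the open
subset of $\widetilde\SS$ where $\b'\in\Omega$. We may instead use $N$ to
bring $\b'$ to the form $\b+\g(\ge1)$. The conditions on $z$ then say that
$z=e+y+x$, with $y\in\g(1)$ and $(\b,x)\in T_\nu$. So
$X\cong N\times T_\nu\times\g(1)$ as well.

Dividing by $N$, we get $T_\nu\times\g(1)\cong\widetilde\SS_\Omega$. The
composite of this isomorphism with the projection to $\SS_\nu$
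is~$\varphi$.
\end{proof}

\begin{Prop}\label{miura}
The homomorphism $\psi$ extends to a $C$-equivariant isomorphism
$\Frac H_\lambda\cong R$.
\end{Prop}
\begin{proof}
By Lemma~\ref{birational}, $\psi$ is injective on $Z_\lambda$ and identifies
$\Frac Z_\lambda$ with $F$. It therefore extends to a homomorphism of
$F$-algebras from $\Frac H_\lambda=H_\lambda\otimes_{Z_\lambda}F$ to $R$. The
source is a skew field, so this map is injective. Both sides have dimension
$p^{2n}$ over $F$, by Lemma~\ref{rank} and \S\ref{twist}.
\end{proof}

\section{\bf Invariants of $H_\lambda$}\label{sec:inv}
\subsection{}
We can now prove the main result.

\begin{Thm}\label{main}
Let $\lambda$ be any central character, let $\Gamma\subset C$ be a finite
subgroup of order prime to $p$, and put $Y_\Gamma=(\B_0\times\g(-1))/\Gamma$.
Then
\[
(\Frac H_\lambda)^\Gamma\langle m\rangle\cong D(Y_\Gamma),
\qquad 2m=\dim\g(-1).
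\]
In particular, $(\Frac H_\lambda)^\Gamma$ is stably Weyl if and only if
$Y_\Gamma$ is stably rational.
\end{Thm}
\begin{proof}
Put $K=k(\B_0)$. The operators of order at most one in $\DD_\mu$ form a
$\Gamma$-equivariant extension
\[
0\longrightarrow K\longrightarrow\DD_\mu^{\le1}\longrightarrow
\operatorname{Der}_k K\longrightarrow0 .
\]
Call a $K$-linear splitting \emph{flat} if it preserves Lie brackets. A flat
splitting exists, since the twist is trivial on a big cell of $\B_0$. The
flat splittings form an affine space over the $k$-vector space of closed
$1$-forms of $K$. As $|\Gamma|$ is invertible in $k$, averaging produces a
$\Gamma$-invariant flat splitting. It defines a $\Gamma$-equivariant
isomorphism $\DD(\B_0)\cong\DD_\mu$.

By Proposition~\ref{miura}, we obtain a $\Gamma$-equivariant isomorphism
\[
\Frac H_\lambda\cong\Frac\big(\DD(\B_0)\otimes A(V)\big).
\]
The theorem now follows from Proposition~\ref{key} with $Y=\B_0$.
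\end{proof}

\subsection{}
Both answers occur. Let $e$ be a minimal nilpotent element of
$\mathfrak{sp}_{2m+2}$. Then $C=\Sp_{2m}$, the space $\g(-1)$ is its standard
representation, and $\B_0$ is its flag variety. Every torsor under $\Sp_{2m}$
over a field is trivial. Hence the generic fiber of
$Y_\Gamma\to\g(-1)/\Gamma$ is a split flag variety, and is rational.

Theorem~\ref{main} thus says that $(\Frac H_\lambda)^\Gamma$ is stably Weyl
precisely when the classical Noether problem for $\Gamma$ has a stably
positive answer. This holds for abelian groups. It fails for Saltman's groups
\cite{Sa}, whose order is a power of a prime different from $p$.

\section{\bf Subgroups of special groups}\label{sec:special}
\subsection{}
Recall that an algebraic group is \emph{special} if all its torsors over
fields are trivial. The groups $\operatorname{GL}_r$, $\SL_r$ and $\Sp_{2r}$
are special. For finite subgroups of such groups, one need not fix a central
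character, and the order of the subgroup plays no role.

\begin{Thm}\label{special}
Let $G'\to C$ be a homomorphism from a special group. Let $\Gamma\subset G'$
be a finite subgroup which acts faithfully on $\SS$, and let $L$ be a
faithful representation of $\Gamma$ of dimension $r$. Then there is an
isomorphism of $(U\g)^G$-algebras
\[
(\Frac H)^\Gamma\langle r\rangle\cong\Frac\big(H\otimes D(L/\Gamma)\big).
\]
In particular, if $L/\Gamma$ is stably rational, then
$(\Frac H)^\Gamma\langle s\rangle\cong(\Frac H)\langle s\rangle$ for large
$s$.
\end{Thm}
\begin{proof}
We compute $(\Frac(H\otimes D(L)))^\Gamma$ in two ways. The group $\Gamma$
acts faithfully on the central subalgebra $k[\SS^{(1)}]$ of $H$. So
Lemma~\ref{noname}, applied to $D=\Frac H$ and the symplectic representation
$L\oplus L^*$, gives $(\Frac H)^\Gamma\langle r\rangle$.

On the other hand, $\Gamma$ acts faithfully on the center $Z$ of $D(L)$. The
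inclusion $\Gamma\subset G'(k)\subset G'(Z)$ is a Galois cocycle for
$Z/Z^\Gamma$. Since $G'$ is special, there is an element $g\in G'(Z)$ such
that
\[
\gamma\cdot{}^{\gamma}g=g\qquad\text{for all }\gamma\in\Gamma,
\]
where ${}^{\gamma}g$ denotes the Galois conjugate.

The group $G'(Z)$ acts on $H\otimes Z$ by $Z$-algebra automorphisms. Put
$H'=g(H\otimes1)$. For $a\in H$, the diagonal action of $\gamma$ sends $g(a)$
to $(\gamma\cdot{}^{\gamma}g)(a)=g(a)$. Hence $\Gamma$ fixes $H'$ pointwise.
Also $H\otimes Z=H'\otimes Z$, so that $H\otimes D(L)=H'\otimes D(L)$. By
\eqref{etale}, the invariants are $H'\otimes D(L/\Gamma)$, and $H'\cong H$.
Both computations fix the image of $(U\g)^G$.

Finally, if $L/\Gamma$ is stably rational, then
$D(L/\Gamma)\langle t\rangle\cong\Frac A_{r+t}$ for large $t$. This gives
the last assertion, with $s=r+t$.
\end{proof}

\medskip\noindent
{\bf Remark.}\, For $e=0$, Theorem~\ref{special} applies to $U\g$ itself,
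with $G'=\SL_r$ or $\Sp_{2r}$ and any finite subgroup meeting the center of
$G'$ trivially.

\end{document}
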